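\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Indefinite Laplacians with an interface meeting the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the differential expression $\cA=-\dv\sgn\nabla$ on a bounded domain in $\R^n$, where the sign changes across a smooth hypersurface that meets the boundary transversally. If $n=2$, or if the interface is flat, the maximal Dirichlet realization of $\cA$ is selfadjoint, for arbitrary variable contact angles and without any symmetry. No other interface has this property: for $n\geq3$ a sign condition on the curvature and the contact angle at one boundary point forces infinite deficiency indices. For a flat interface, one point of non-orthogonal contact produces a half-line of essential spectrum.
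\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded open set, and let $M=\{\varrho=0\}$ be a regular level set of a smooth real function $\varrho$ defined near $\overline\Omega$. We put
\[
 \Omega_\pm=\Omega\cap\{\pm\varrho>0\},\qquad \cC=\Omega\cap M,\qquad E=\partial\Omega\cap M,
\]
and call $\cC$ the interface and $E$ the edge. Throughout, we assume that \emph{near $E$ the set $\Omega$ is a $C^\infty$ domain whose boundary is transversal to $M$}. The rest of $\partial\Omega$ is arbitrary. Thus $E$ is a compact manifold of dimension $n-2$, and at $t\in E$ the sets $\Omega_\pm$ have dihedral angles $\alpha_\pm(t)\in(0,\pi)$ with $\alpha_++\alpha_-=\pi$. Let $\nu$ be the unit normal of $M$ pointing into $\Omega_+$.

We are concerned with the nonelliptic expression $\cA f=-\dv(\sgn\nabla f)$, where $\sgn=\pm1$ on $\Omega_\pm$. It models the contact of a dielectric with a metamaterial at the critical contrast. Its maximal Dirichlet realization in $L^2(\Omega)$ is
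\begin{equation}\label{A}
\begin{split}
 Af&=\cA f=\begin{pmatrix}-\Delta f_+\\ \Delta f_-\end{pmatrix},\\
 \dom A&=\left\{f=\begin{pmatrix}f_+\\ f_-\end{pmatrix}:
 \begin{matrix} f_\pm,\,\Delta f_\pm\in L^2(\Omega_\pm),\ f|_{\partial\Omega\setminus E}=0,\\
 f_+=f_-\text{ and }\partial_\nu f_++\partial_\nu f_-=0\text{ on }\cC\end{matrix}\right\}.
\end{split}
\end{equation}
The conditions are understood in a weak sense explained in Section~\ref{Sec.Green}, and nothing is imposed at $E$. The operator $A$ extends the symmetric operator
\[
 A_1f=\cA f,\qquad \dom A_1=\bigl\{f\in H^1_0(\Omega):\dv(\sgn\nabla f)\in L^2(\Omega)\bigr\}.
\]

Behrndt and Krej\v{c}i\v{r}\'ik \cite{BK} proved that $A$ is selfadjoint when $\Omega_\pm$ are two squares with a common side. Their argument depends on the mirror symmetry of this configuration. Our main result determines all interfaces for which the conclusion holds regardless of the shape of $\Omega$:
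\begin{quote}
\emph{For connected $M$, the operator $A$ is selfadjoint for every $\Omega$ as above if and only if $n=2$ or $M$ lies in a hyperplane.}
\end{quote}
The positive part is Theorem~\ref{main}, which also gives $A=\overline{A_1}$. The angles may vary along $E$ and pass through $\pi/2$ in any manner.

The negative part follows from a local criterion. Let $H(t)$ be the component along $\nu$ of the mean curvature vector of $E$ in $\R^n$, normalized as the trace over $T_tE$ of the second fundamental form $\mathrm{II}(e,e)=-e\cdot\partial_e\nu$ of $M$. Theorem~\ref{fail} states that if
\begin{equation}\label{bad}
 \bigl(\alpha_-(t_0)-\alpha_+(t_0)\bigr)H(t_0)>0\quad\text{for some }t_0\in E,
\end{equation}
then $A_1$ has deficiency indices $(\infty,\infty)$ and $A$ is not symmetric. This happens already when $\Omega$ is a ball in $\R^3$ and $\Omega_+$ is a lens with an acute rim, cut out by a second ball. For curved $M$ in dimension $n\geq3$ we do not decide whether \eqref{bad} is the only obstruction.

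The contact angle also governs the spectrum. The essential spectrum in \cite{BK} is $\{0\}$. By Proposition~\ref{spec}, an arbitrarily small tilt of the interface in that rectangle gives $\sigma(A)=\R$. If a ball is cut by a hyperplane and $\Omega_+$ is strictly smaller than $\Omega_-$, then $\sigma_{\rm ess}(A)=[0,\infty)$.

Let us compare this with earlier work. Cacciapuoti, Pankrashkin and Posilicano \cite{CPP} proved essential selfadjointness in every dimension for smooth interfaces that stay away from $\partial\Omega$. Theorem~\ref{fail} shows that this restriction cannot be dropped. For interfaces that reach $\partial\Omega$, the selfadjointness results known to us at the critical contrast use symmetry or separation of variables. Besides \cite{BK}, they concern mirror symmetric domains \cite[Chapter~8]{S}, two rectangles with a common side \cite{P19}, and rectangles on surfaces \cite{F}. Recently Pankrashkin \cite{P26} obtained $\sigma_{\rm ess}=\R$ for certain closed interfaces in $\R^3$ with cylindrical pieces. That effect is caused by curvature and does not occur for smooth closed curves in the plane, where $\sigma_{\rm ess}=\{0\}$ by \cite{CPP}.

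Several ideas are borrowed. Reflecting across $\cC$ and estimating the difference of the two sides as the solution of a Cauchy problem is the method of Nguyen \cite{N}. Reflections between sectors also underlie the T-coercivity approach \cite{BCC12}. The role of curvature for $n\geq3$ appears in \cite{O,N,CPP}. For non-critical contrasts it is known that oscillating singularities at a corner can carry flux and destroy selfadjointness \cite{BDR,BCC13}. The singularities in Section~\ref{Sec.fail} are analogous, but their frequency in the variable $\log r$ is unbounded, where $r$ is the distance to $E$. The main difficulty in the positive result is that ellipticity fails along all of $\cC$, so the usual theory of edge singularities does not apply. We replace it by a second reflection, across $\partial\Omega$, and by a Rellich type identity for rotations about an axis slightly displaced from $E$.

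In Section~\ref{Sec.Green} we express $\IM(Af,f)$ as a flux into the edge. Section~\ref{Sec.aux} contains the estimates at the edge, and selfadjointness is deduced in Section~\ref{Sec.sa}. Curved interfaces are treated in Section~\ref{Sec.fail} and the essential spectrum in Section~\ref{Sec.spec}.

\section{Green's identity and the flux into the edge}\label{Sec.Green}

The Dirichlet condition in \eqref{A} means that $\chi f\in H^1_0(\Omega)$ for every $\chi\in C^\infty(\R^n)$ vanishing near $\overline\cC$. The interface conditions mean that
\begin{equation}\label{weak}
 (\cA f,\varphi)=(f,\cA\varphi),
\end{equation}
with $\cA$ applied separately on $\Omega_\pm$, for all $\varphi$ that have compact support in $\Omega$, are smooth on each side up to $\cC$, and satisfy the interface conditions classically. Equivalently, the conditions hold locally on $\cC$ for the generalized traces of \cite[Chapter~2]{LM}.

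Let $A_0$ be the restriction of $A_1$ to functions that vanish near $E$ and, near $\cC$, are smooth on each side up to $\cC$.

\begin{lemma}\label{incl}
One has $A_0\subset A_1\subset A_1^*\subset A_0^*\subset A$.
\end{lemma}

\begin{proof}
Only the last inclusion needs an argument. Let $f\in\dom A_0^*$. The functions $\varphi$ in \eqref{weak} belong to $\dom A_0$, so $A_0^*f=\cA f$ on $\Omega_\pm$ and \eqref{weak} holds. Let $\chi$ be real, smooth and zero near $\overline\cC$, and let $g$ be in the domain of the Dirichlet Laplacian $-\Delta_D$ of $\Omega$. Then $\sgn\cdot\chi g\in\dom A_0$, and hence
\[
 |(\chi f,\Delta g)|\leq|(f,\Delta(\chi g))|+C\|f\|\,\|g\|_{H^1}\leq C'\|g\|_{H^1}.
\]
Therefore $\chi f\in\dom(-\Delta_D)^{1/2}=H^1_0(\Omega)$.
\end{proof}

\emph{From here to the end of Section~\ref{Sec.sa} we assume that $n=2$ or that $M$ is flat, that is, $\mathrm{II}=0$.} Near $E$ we write the points of $M$ as $y=(z,t)$, where $t\in E$ is the nearest point and $z$ is the signed distance to $E$ in $M$, positive on $\cC$. We fix an auxiliary metric on $M$ which equals $dz^2+g_E$ near $E$; for $n=2$ we take arc length. Gradients, divergences and integrals in variables $(x,y)\in\R\times M$ refer to the product of this metric with $dx^2$. We write $z+ix=re^{i\theta}$ and $\nabla_\perp=(\partial_x,\partial_z)$.

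\begin{lemma}\label{coord}
Near $\overline\cC$ there are smooth coordinates $(x,y)\in\R\times M$, with $M=\{x=0\}$ and $\partial_x=\nu$ on $M$, such that the following hold.
\begin{itemize}
\item[(i)] Near $E$ one has $\Omega_\pm=\{0<\pm\theta<\alpha_\pm(t)\}$.
\item[(ii)] Write the Dirichlet integral as $\int a\nabla u\cdot\nabla\bar u$. Put $a_+=a$, and let $a_-$ be the transform of $a$ under $x\mapsto-x$. Then $a_+-a_-=O(x^2)$.
\item[(iii)] Near $E$ one has $a(0,z,t)=\operatorname{diag}(c,c,a')$ in the variables $(x,z,t)$, with a scalar $c=c(z,t)$, and $a=I$ on $E$.
\end{itemize}
\end{lemma}

\begin{proof}
If $M$ is flat, start with the map $(x,y)\mapsto y+x\nu(y)$, for which the metric is a product. If $n=2$ and $\gamma$ parametrizes $M$ by arc length, start with $\gamma(y)+x\nu(y)-\frac12x^2\gamma''(y)$. This map is conformal up to an error $O(x^2)$, so $a=I+O(x^2)$. In both cases (ii) and (iii) hold, and near $E$
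\[
 \Omega=\{z>h(x,t)\},\qquad h(x,t)=x\cot\alpha_+(t)+x^2h_2(t)+O(x^3).
\]
Now replace $z$ by $z-\chi(z)(h-x\cot\alpha_+)$, where the cutoff $\chi$ equals $1$ near $0$. This gives (i). The substitution is the identity up to $O(x^2)$ and commutes with $x\mapsto-x$ up to $O(x^3)$, so it preserves (ii) and (iii).
\end{proof}

For $f\in\dom A$ and small $x>0$ put
\[
 u_\pm(x,y)=f_\pm(\pm x,y),\qquad P_\pm=\dv a_\pm\nabla,\qquad P=P_+.
\]
Let $G_\pm$ be the domain of $u_\pm$. Then $P_\pm u_\pm\in L^2(G_\pm)$. The sets $G_\pm$ coincide away from $E$. On $G=G_+\cap G_-$ we define $v=u_+-u_-$.

\begin{lemma}\label{reg}
One has $x^k\nabla^ku_\pm\in L^2(G_\pm)$ for $k\leq2$, and $Pu_\pm\in L^2(G_\pm)$. The extension of $v$ by zero to $x<0$ is of class $H^2$ near every point of $\cC$.
\end{lemma}

\begin{proof}
Apply the scaled interior or boundary $H^2$ estimate on balls whose radii are a small multiple of $x$, and sum over a covering with bounded overlap. This gives the first assertion. The second follows since $P_+-P_-=O(x^2)\nabla^2+O(x)\nabla$.

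Let $\psi$ be smooth and supported near a point of $\cC$. Then $\psi(|x|,y)$ is admissible in \eqref{weak}, which yields
\[
 \int_G(u_+P_+\psi-u_-P_-\psi)=\int_G(P_+u_+-P_-u_-)\psi .
\]
Moreover $\int_Gu_-(P_+-P_-)\psi=\int_G\psi\,(P_+-P_-)u_-$, as one sees by cutting off near $x=0$ and using $a_+-a_-=O(x^2)$ with the first assertion. Hence $\int_GvP\psi=\int_G\psi Pv$. So $P$ maps the extension of $v$ into $L^2$, and interior regularity applies.
\end{proof}

With $u_\pm$ taken to be zero outside $G_\pm$, define
\[
 J=\IM\bigl(\bar u_+a_+\nabla u_+-\bar u_-a_-\nabla u_-\bigr),\qquad F_\eps=\frac r{r+\eps}\quad(0<\eps<1).
\]
We also fix $\eta_k=\eta(k|x|)$, where $\eta$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$.

\begin{proposition}\label{green}
If $(r/x)J$ is integrable near $E$, then for all small $r_1>0$
\[
 \IM(Af,f)=\lim_{\eps\to0}\int_{r<r_1}J\cdot\nabla F_\eps .
\]
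\end{proposition}

\begin{proof}
On $G$ we have $|J|\lesssim|v||\nabla u_+|+|u_-||\nabla v|+x^2|u_-||\nabla u_-|$. By Lemma~\ref{reg} and Hardy's inequality, $v/x^2$ and $\nabla v/x$ are square integrable away from $E$. Hence $J/x$ is integrable there.

Let $F=1-\chi(r)(1-F_\eps)$, where $\chi$ is a cutoff equal to $1$ for $r\leq r_1$. Since $\eta_kFf_\pm\in H^1_0(\Omega_\pm)$,
\[
 \IM(Af,\eta_kFf)=\int J\cdot\nabla(\eta_kF).
\]
As $F=O(r)$ near $E$, the function $FJ/x$ is integrable. The term with $\nabla\eta_k$ therefore tends to zero, and $\IM(Af,Ff)=\int J\cdot\nabla F$. Finally $Ff\to f$ as $\eps\to0$, and $\nabla F=O(\eps)$ for $r\geq r_1$.
\end{proof}

\section{Auxiliary estimates at the edge}\label{Sec.aux}

We fix $f\in\dom A$ and multiply $u_\pm$ by a cutoff in $r$ which equals $1$ near $0$ and is supported in $r<r_0$, with $r_0$ small. We keep the notation $u_\pm$, $v$, and regard $G_\pm=\{0<\theta<\alpha_\pm(t)\}$ as subsets of $\R^2\times E$. Put
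\[
 \alpha=\min(\alpha_+,\alpha_-)\leq\frac\pi2,\qquad \delta_\pm=\alpha_\pm-\alpha,\qquad q=r\sin(\alpha-\theta).
\]
These functions are Lipschitz. The wedge $G=\{0<\theta<\alpha\}=\{x>0,\,q>0\}$ has the faces $\cC$ and $S=\{\theta=\alpha\}$. After the cutoff we still have
\begin{equation}\label{known}
 x^k\nabla^ku_\pm\in L^2(G_\pm)\ \ (k\leq2),\qquad xPu_\pm\in L^2(G_\pm),\qquad Pv\in L^2(G).
\end{equation}
Moreover $u_\pm=0$ for $\theta=\alpha_\pm$, and the extension of $v$ by zero is in $H^2_{\rm loc}(\{q>0\})$. Unless stated otherwise, $\|\cdot\|$ is the norm of $L^2(G)$. Constants may depend on $f$, but not on the parameters $s$ and $\eps$.

Let $\cV$ be the space of all $w\in H^1(G)$ which are supported in $r<2r_0$, satisfy $Pw\in L^2(G)$, and whose extension by zero is in $H^2_{\rm loc}(\{q>0\})$. We set $\|w\|_\cV=\|\nabla w\|+\|Pw\|$. For small $s>0$ let
\[
 \tau_s(x,z,t)=(x,z+s,t),\qquad a_s=a\circ\tau_s,\qquad P_s=\dv a_s\nabla .
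\]
The shift $\tau_s$ decreases $\theta$ when $x>0$, and increases $q$ by $s\sin\alpha$.

\begin{lemma}\label{basic}
For $w\in\cV$,
\begin{equation}\label{hardy}
 \|q\nabla^2w\|+\Bigl\|\frac rx\nabla w\Bigr\|+\Bigl\|\frac r{x^2}w\Bigr\|\lesssim\|w\|_\cV ,
\end{equation}
and this holds uniformly in $s$ if $P$ is replaced by $P_s$. The space $\cV_0$ of restrictions to $G$ of functions in $C_c^\infty(\{x>0,\,r<2r_0\})$ is dense in $\cV$.
\end{lemma}

\begin{proof}
For the first term, use the interior estimate on balls whose radii are a small multiple of $q$, subtracting the mean of $w$ on each ball. Next, $x/r\asymp\theta$ on $G$, and $q\asymp r$ for $\theta<\alpha/2$. Hardy's inequality in $\theta\in(0,\alpha/2)$ thus bounds the second term by $C(\|q\nabla^2w\|+\|\nabla w\|)$. The weighted Hardy inequality in $\theta$ gives
\begin{equation}\label{hardy2}
 \|rx^{-2}\varphi\|\lesssim\|rx^{-1}\nabla\varphi\|\qquad\text{if }\varphi=0\text{ on }\cC,
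\end{equation}
which takes care of the third term.

We have $|(P-P_s)(w\circ\tau_s)|\lesssim s(|\nabla^2w|+|\nabla w|)\circ\tau_s$, and $q\gtrsim s$ on $\tau_sG$. By \eqref{hardy} and dominated convergence, $w\circ\tau_s\to w$ in $\cV$. The extension of $w\circ\tau_s$ is of class $H^2$ near $\overline G$ and vanishes for $x<0$. A small shift in $x$ followed by mollification approximates it in $H^2(G)$ by elements of $\cV_0$.
\end{proof}

The functions $u_\pm$ need not have finite energy, but their difference does.

\begin{lemma}\label{energy}
The function $v$ belongs to $\cV$.
\end{lemma}

\begin{proof}
We have to show that $\nabla v\in L^2(G)$.

\smallskip\noindent
\emph{Step 1.} We extend $v$ to $D=\{0<\theta<2\alpha\}$. Let $\tilde u_\pm$ be the odd extension of $u_\pm$ under the smooth reflection $\sigma_\pm:\theta\mapsto2\alpha_\pm-\theta$. Then $\tilde v=\tilde u_+-\tilde u_-$ is in $H^2_{\rm loc}(D)$. We have $a=I+O(r)$, and the differential of $\sigma_\pm$ is orthogonal up to $O(r)$. Hence for $\theta>\alpha_\pm$
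\[
 |P\tilde u_\pm|\lesssim\bigl(|Pu_\pm|+r|\nabla^2u_\pm|+|\nabla u_\pm|\bigr)\circ\sigma_\pm .
\]
On $G'=\{\alpha<\theta<2\alpha\}$ put $d=r\sin(2\alpha-\theta)$. Then $d\leq x$, because $\alpha\leq\pi/2$. Also $d\lesssim x\circ\sigma_\pm$ where $\theta>\alpha_\pm$. Thus \eqref{known} gives
\begin{equation}\label{ext}
 \tilde v,\ d\,\nabla\tilde v,\ d^2r^{-1}P\tilde v\in L^2(G').
\end{equation}

\smallskip\noindent
\emph{Step 2.} Let $w=\tilde v\circ\tau_s$, which is defined on $D$. Then $w\in H^2(G)$ has zero Cauchy data on $\cC$, so $\nabla w/x$ and $w/x^2$ are in $L^2(G)$. Let $\sigma$ be the bi-Lipschitz, measure preserving reflection $\theta\mapsto2\alpha-\theta$, and write $g^\sigma=g\circ\sigma$. We claim that
\begin{equation}\label{unif}
 \|w\|+\|P_sw\|+\|w^\sigma\|+\|x\nabla w^\sigma\|+\|x^2r^{-1}(P_sw)^\sigma\|\leq C .
\end{equation}
The first two terms are bounded since $\tau_sG\subset G$. The others are integrals over points $X\in G'$, with $x^\sigma=d$. Where $\tau_sX\in G$ we use \eqref{known} and $d\leq x$. Where $\tau_sX\in G'$ we use \eqref{ext}, noting that neither $d=z\sin2\alpha-x\cos2\alpha$ nor $d/r=\sin(2\alpha-\theta)$ is decreased by $\tau_s$. This proves \eqref{unif}.

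\smallskip\noindent
\emph{Step 3.} Let $b_s$ be the transform of the matrix $a_s$ under $\sigma$. By Lemma~\ref{coord}~(iii), $a_s-b_s=O(r)$ uniformly in $s$. Test $P_sw$ on $D$ with the $\sigma$-even extension of $\eta_k\bar w|_G$. Test $P_s\bar w$ on $G$ with $\eta_k(w^\sigma-w)$, which vanishes on $S$. By Step~2 the terms containing $\nabla\eta_k$ tend to zero as $k\to\infty$, and we obtain
\begin{align*}
 \int_Ga_s\nabla w\cdot\nabla\bar w+\int_Gb_s\nabla w^\sigma\cdot\nabla\bar w&=-\int_G\bigl(P_sw+(P_sw)^\sigma\bigr)\bar w,\\
 -\int_Ga_s\nabla w\cdot\nabla\bar w+\int_Ga_s\nabla w^\sigma\cdot\nabla\bar w&=-\int_G(w^\sigma-w)P_s\bar w .
\end{align*}
Subtracting, and using \eqref{unif} and then \eqref{hardy}, we find
\[
 \|\nabla w\|^2\lesssim1+\Bigl\|\frac rx\nabla w\Bigr\|+\Bigl\|\frac r{x^2}w\Bigr\|\lesssim1+\|\nabla w\|.
\]
So $\int_{\tau_sG}|\nabla v|^2$ stays bounded as $s\to0$.
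\end{proof}

Next we treat the regions $\Gamma_\pm=\{\alpha<\theta<\alpha_\pm\}$, where only one of $u_\pm$ is defined. Their openings $\delta_\pm$ may degenerate along $E$.

\begin{lemma}\label{gap}
The function $r^{-1}|u_\pm||\nabla u_\pm|$ is integrable on $\Gamma_\pm$.
\end{lemma}

\begin{proof}
We consider $\Gamma=\Gamma_+$ and write $u=u_+$, $\delta=\delta_+$. For $\Gamma_-$ replace $v$ by $-v$. In this proof norms are taken in $L^2(\Gamma)$, where $x\asymp r$. Define
\[
 e(r,\theta,t)=v\bigl(r,\alpha(\alpha_+-\theta)/\delta,t\bigr).
\]
Differentiation costs a factor $C/\delta$ and the substitution has Jacobian $\delta/\alpha$. So $\|\delta^{1/2}\nabla e\|<\infty$ by Lemma~\ref{energy}.

The function $g=u-e$ vanishes at both ends of each arc $\alpha<\theta<\alpha_+$. The weight $m=\delta^{1/2}F_\eps$ is independent of $\theta$ and satisfies $|\nabla m|\leq m(1/r+C/\delta)$. Since $F_\eps\leq r/\eps$, we have $\|m\nabla g\|<\infty$. The Poincar\'e inequality on these arcs, which have length $r\delta$, shows that $\|g\nabla m\|<\infty$ and
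\[
 \|g\nabla m\|\leq\kappa\|\nabla(mg)\|,\qquad \kappa=\pi^{-1}\max\delta+Cr_0 .
\]
Here $\max\delta<\pi$ and $a=I+O(r_0)$. So for small $r_0$
\[
 \RE\int_\Gamma a\nabla g\cdot\nabla(m^2\bar g)=\int_\Gamma a\nabla(mg)\cdot\nabla(m\bar g)-\int_\Gamma|g|^2a\nabla m\cdot\nabla m\gtrsim\|\nabla(mg)\|^2 .
\]
The extension of $m^2\bar g$ by zero may be used to test $Pu$. To see this, replace $\delta$ in $m^2$ by $\max(\delta-1/k,0)$, multiply by $\eta(kr)$, and let $k\to\infty$. The left hand side above is therefore at most
\[
 \|rPu\|\,\|m^2g/r\|+C\|m\nabla e\|\bigl(\|\nabla(mg)\|+\|g\nabla m\|\bigr)\lesssim\|\nabla(mg)\|.
\]
Letting $\eps\to0$ gives $\|\delta^{1/2}\nabla u\|<\infty$. As $u=0$ for $\theta=\alpha_+$, the Poincar\'e inequality also gives $\|\delta^{-1/2}u/r\|<\infty$. The lemma follows from these two bounds.
\end{proof}

On $G$ we now split off a common singular part of $u_+$ and $u_-$.

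\begin{lemma}\label{split}
On $G$ one has $u_\pm=U+e_\pm$, where $U=0$ on $S$ and
\[
 e_\pm/r,\ \ \nabla e_\pm,\ \ U,\ \ x\nabla U,\ \ x^2\nabla\nabla_\perp U\ \in L^2(G).
\]
\end{lemma}

\begin{proof}
Let $\omega_+=\omega((\alpha_--\alpha_+)/r)$ and $\omega_-=1-\omega_+$, where $\omega$ is smooth, $\omega=0$ on $(-\infty,-1]$ and $\omega=1$ on $[1,\infty)$. Then $|\nabla^k\omega_\pm|\lesssim r^{-k}$, and $\delta_\pm\leq r$ on $\supp\omega_\pm$. Let $\zeta(\theta)$ be smooth, zero near $0$, and equal to $1$ for $\theta\geq\min_E\alpha$. Put
\[
 e=\zeta\sum_\pm\omega_\pm\bigl(u_\pm(r,\theta+\delta_\pm,t)-u_\pm(r,\theta,t)\bigr),\qquad U=\omega_+u_++\omega_-u_-+e .
\]
Then $U=0$ on $S$. The bounds for $U$ follow from \eqref{known}, since they involve only one derivative of $\delta_\pm$. The differences in $e$ are integrals of $\partial_\theta u_\pm$ over angles at most $r$, in a region where $x\asymp r$. So \eqref{known} gives $e/r,\nabla e\in L^2(G)$. Finally $e_\pm=\pm\omega_\mp v-e$, and Lemmas~\ref{basic} and \ref{energy} apply.
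\end{proof}

The remaining part of the flux is a cross term between $U$ and $v$. Taking absolute values would lose a full power of $r$, so we need a cancellation.

\begin{proposition}\label{cross}
For every $w\in\cV$,
\[
 \Phi_\eps(w):=\int_G\nabla F_\eps\cdot(U\nabla w-w\nabla U)\longrightarrow0\qquad\text{as }\eps\to0 .
\]
\end{proposition}

\begin{proof}
Each $\Phi_\eps$ is continuous on $\cV$ by \eqref{hardy}, and the assertion is clear for $w\in\cV_0$. By density it suffices to prove
\begin{equation}\label{goal}
 |\Phi_\eps(w)|\lesssim\|w\|_\cV,\qquad w\in\cV_0 .
\end{equation}

\smallskip\noindent
\emph{Step 1.} We use the coordinates $(p,q,t)$, where $p+iq=re^{i(\alpha-\theta)}$, so that $S=\{q=0,\,p>0\}$. This change is a rotation in each plane $t=\rm const$. The gradient $\nabla'$ in the new coordinates differs from $\nabla$ only by the tangential term $(\nabla\alpha)\partial_\theta$. Hence the bilinear form $\cE(g,h)=\int_G\nabla'g\cdot\nabla'h$ differs from $\int_Ga\nabla g\cdot\nabla h$ by at most $C\int_Gr|\nabla g||\nabla h|$.

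If $\psi=0$ on $S$, integration by parts and \eqref{hardy} give
\begin{equation}\label{E1}
 |\cE(\psi,w)|\lesssim\bigl(\|\psi\|+\|x\nabla'\psi\|\bigr)\|w\|_\cV .
\end{equation}
Let $\varphi$ be Lipschitz, supported in $\{x>0,\,r<2r_0\}$, and zero on $S$. Writing $U=u_+-e_+$ and using \eqref{hardy2}, we get
\begin{equation}\label{E2}
 |\cE(U,\varphi)|\lesssim\|xPu_+\|\Bigl\|\frac\varphi x\Bigr\|+\bigl(\|x\nabla u_+\|+\|\nabla e_+\|\bigr)\Bigl\|\frac rx\nabla\varphi\Bigr\|\lesssim\Bigl\|\frac rx\nabla'\varphi\Bigr\|.
\end{equation}

\smallskip\noindent
\emph{Step 2.} Introduce displaced polar coordinates by $p+\eps+iq=\rho e^{i\phi}$. On $G$ we have $\rho\geq\max(r,\eps)$ and
\[
 q=\rho\sin\phi,\qquad x=\rho\sin(\alpha-\phi)-\eps\sin\alpha .
\]
For fixed $(\rho,t)$ the points of $G$ form an arc $0<\phi<\phi_*$ from $S$ to $\cC$. Along it $x$ decreases, while $q$ and $r$ increase. Since $\alpha\leq\pi/2$, we have $-\partial_\phi x=\rho\cos(\alpha-\phi)\geq\eps\sin\phi$, and therefore
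\begin{equation}\label{arc}
 x\geq\eps(\phi_*-\phi)\sin\phi .
\end{equation}
Integrating along these arcs, define
\[
 W=\eps\int_0^\phi\partial_qU\,d\phi',\qquad V=-\eps\int_\phi^{\phi_*}w\,d\phi' .
\]
Then $W=0$ on $S$. The functions $V$ and $\nabla_\perp V$ are Lipschitz. By the monotonicity of $x$ and $r$, they are supported in $\{x>0,\,r<2r_0\}$.

Both $\partial_\phi$ and $\partial_q$ generate isometries of $dp^2+dq^2+g_E$. Integrate $\partial_\phi(\nabla'W\cdot\nabla'V)$ and $\partial_q(\nabla'U\cdot\nabla'V)$ over $G$. On $S$ the gradients of $U$ and $W$ point in the $q$-direction, and $\rho\,\partial_qW=\eps\partial_qU$. We obtain
\begin{align*}
 \cE(\partial_qU,V)+\cE(W,w)&=-\int_S\partial_qU\,\partial_qV\,dp\,dt,\\
 \cE(\partial_qU,V)+\cE(U,\partial_qV)&=-\int_S\partial_qU\,\partial_qV\,dp\,dt .
\end{align*}
Thus $\cE(W,w)=\cE(U,\partial_qV)$. With $K=1-F_\eps=\eps/(r+\eps)$ it follows that
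\begin{equation}\label{key}
 \Phi_\eps(w)=\cE(U,Kw)-\cE(KU,w)=\cE(U,Kw-\partial_qV)-\cE(KU-W,w).
\end{equation}
On $S$ we have $\rho=r+\eps$ and $\partial_qV=Kw$. So \eqref{E2} applies to $\varphi=Kw-\partial_qV$, and \eqref{E1} applies to $\psi=KU-W$.

\smallskip\noindent
\emph{Step 3.} It remains to bound $\psi$ and $\varphi$. Put $K'=K-\eps\rho^{-1}\cos\phi$ and
\[
 Tg=\eps\int_0^\phi g\sin\phi'\,d\phi',\qquad T^*g=\eps\sin\phi\int_\phi^{\phi_*}g\,d\phi' .
\]
Using $\partial_q=\sin\phi\,\partial_\rho+\rho^{-1}\cos\phi\,\partial_\phi$ and one integration by parts, we find
\[
 \psi=K'U-T(\partial_\rho U+U/\rho),\qquad \varphi=K'w+T^*\partial_\rho w .
\]
Here $|K'|+r|\nabla'K'|\leq C$.

The Hardy operator $g\mapsto(\phi_*-\phi)^{-1}\int_\phi^{\phi_*}g$ and its adjoint have norm at most $2$ on $L^2(0,\phi_*)$. By \eqref{arc}, the monotonicity of $x$ and $q$, and $r\lesssim x+q$,
\[
 x^k|Tg|\leq\int_0^\phi\frac{x^{k+1}|g|}{\phi_*-\phi'}\,d\phi',\qquad
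 \frac rx|T^*g|\lesssim\Bigl(1+\frac1{\phi_*-\phi}\Bigr)\int_\phi^{\phi_*}q|g|\,d\phi' .
\]
Hence $\|x^kTg\|\lesssim\|x^{k+1}g\|$ for $k=0,1$, and $\|\frac rxT^*g\|\lesssim\|qg\|$. For the angular derivatives, $|\rho^{-1}\partial_\phi Tg|\leq|g|$. Since $r/x$ increases along the arcs, also $\|\frac rx\rho^{-1}\partial_\phi T^*g\|\lesssim\|\frac rxg\|$.

Derivatives in $\rho$ and $t$ commute with $T$, and with $T^*$ on functions vanishing near $\cC$. Finally $|\nabla'\partial_\rho g|\lesssim|\nabla\nabla_\perp g|+r^{-1}|\nabla g|$. Altogether,
\begin{align*}
 \|\psi\|+\|x\nabla'\psi\|&\lesssim\|U\|+\|x\nabla U\|+\|x^2\nabla\nabla_\perp U\|,\\
 \Bigl\|\frac rx\nabla'\varphi\Bigr\|&\lesssim\Bigl\|\frac wx\Bigr\|+\Bigl\|\frac rx\nabla w\Bigr\|+\|q\nabla^2w\|\lesssim\|w\|_\cV .
\end{align*}
Together with \eqref{E1}, \eqref{E2} and \eqref{key} this proves \eqref{goal}.
\end{proof}

\section{The selfadjoint operator $A$}\label{Sec.sa}

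We can now prove the positive part of the main result.

\begin{theorem}\label{main}
Assume that $n=2$ or that $M$ is flat. Then the operator $A$ in \eqref{A} is selfadjoint in $L^2(\Omega)$, and $A=\overline{A_0}=\overline{A_1}$.
\end{theorem}

\begin{proof}
Let $f\in\dom A$. Near $E$ the cutoff of Section~\ref{Sec.aux} equals $1$, and there we put $J_0=\IM(\bar u_+\nabla u_+-\bar u_-\nabla u_-)$. On $G$,
\[
 \frac rx|J_0|\leq\frac{r|v|}{x^2}\,x|\nabla u_+|+|u_-|\,\frac rx|\nabla v| ,
\]
which is integrable by Lemmas~\ref{basic} and \ref{energy}. On $\Gamma_\pm$ even $J_0/r$ is integrable, by Lemma~\ref{gap}. Since $|J-J_0|\lesssim r|J_0|+x^2|u_-||\nabla u_-|$, both $(r/x)J$ and $(J-J_0)/r$ are integrable near $E$. In particular Proposition~\ref{green} applies.

The functions $r|\nabla F_\eps|$ are bounded by $1$ and tend to zero pointwise. So a part $J'$ of $J$ with $J'/r\in L^1$ does not contribute to the limit in that proposition. This disposes of $J-J_0$ and of $J_0$ on $\Gamma_\pm$. On $G$, Lemma~\ref{split} gives
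\[
 J_0=-\IM(U\nabla\bar v-\bar v\nabla U)+\IM(\bar e_+\nabla e_+-\bar e_-\nabla e_-),
\]
and the last term is also of that type. By Proposition~\ref{cross},
\[
 \IM(Af,f)=-\lim_{\eps\to0}\IM\Phi_\eps(\bar v)=0 .
\]
Thus $A$ is symmetric. Lemma~\ref{incl} now yields $A^*\subset A_1^*\subset A_0^*\subset A\subset A^*$, so all these operators coincide.
\end{proof}

On the rectangle, the operator of \cite{BK} is a selfadjoint extension of $A_0$, and hence equals $A$.

\section{Curved interfaces and loss of selfadjointness}\label{Sec.fail}

Now $M$ is arbitrary. We first reduce the problem to the normal planes of $E$. By $L_k$ we denote any differential operator of order at most $k$ in $r\partial_r$, $\partial_\theta$ and $\nabla_t$ whose coefficients are smooth in $(r,\theta,t)$ up to $r=0$. We write $\Delta_\perp=\partial_x^2+\partial_z^2$.

\begin{lemma}\label{normal}
Near $E$ there are coordinates $(Z,t)$, $Z=z+ix=re^{i\theta}$, in which $\Omega_\pm=\{0<\pm\theta<\alpha_\pm(t)\}$, and smooth positive functions $\mu,\kappa,\beta$ equal to $1$ on $E$, with the following properties. If $f=\mu u$, then
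\begin{equation}\label{lap}
 \Delta f=\mu(\kappa\Delta_\perp u+L_2u).
\end{equation}
If $u$ is continuous and piecewise smooth, and $u_\pm(r,\theta,t)=u(r,\pm\theta,t)$, then on $\cC$
\begin{equation}\label{jump}
 \partial_\nu f_++\partial_\nu f_-=\mu\beta\bigl(r^{-1}\partial_\theta(u_+-u_-)+Hu+rL_1u\bigr),
\end{equation}
where $L_1$ does not contain $\partial_\theta$.
\end{lemma}

\begin{proof}
Let $\mathbf m$ be the inner conormal of $\cC$ along $E$, and $\mathbf H$ the mean curvature vector of $E$. Write points as $t+Y$ with $Y=z'\mathbf m(t)+x'\nu(t)$, and put $Z'=z'+ix'$. The metric is $|dZ'+iZ'\omega|^2+g_Y$, with a real one-form $\omega$ and metrics $g_Y$ on $E$. The volume density is $1-\mathbf H\cdot Y+O(r^2)$. Hence $\Delta=\Delta'_\perp-\mathbf H\cdot\nabla'_\perp+L_2$, and the factor $\mu=e^{\mathbf H\cdot Y/2}$ removes the middle term.

In the $Z'$-plane, $M$ and $\partial\Omega$ are curves tangent at $0$ to the lines $\R$ and $e^{i\alpha_+}\R$. The two numbers $\IM c$ and $\IM(ce^{i\alpha_+})$ can be prescribed independently. So a map $Z'=Z+c(t)Z^2$ matches both curvatures, and a smooth correction of order $r^3$ sends the lines exactly onto the curves. This substitution is conformal up to $O(r^2)$, which gives \eqref{lap}. It also gives $\partial_\nu=\beta\partial_x+O(r^2)\partial_z+O(r)\nabla_t$ on $\cC$. Since $\partial_\nu\mu=H/2+O(r)$, \eqref{jump} follows.
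\end{proof}

\begin{theorem}\label{fail}
Let $n\geq3$ and assume \eqref{bad}. Then $A_1$ has deficiency indices $(\infty,\infty)$, and $A$ is not symmetric.
\end{theorem}

\begin{proof}
Exchanging $\Omega_+$ and $\Omega_-$ changes the signs of $A$, $H$ and $\alpha_--\alpha_+$. So we may assume that $H>0$ and $\delta:=\alpha_--\alpha_+>0$ near $t_0$. We write $\alpha=\alpha_+$ and keep $t$ near $t_0$. The notation $g=\cO(r^a)$ means that every $L_kg$ is bounded by $r^a$ times a power of $|\log r|$ as $r\to0$; the exponent $a$ may depend on $t$.

\smallskip\noindent
\emph{Step 1.} We solve a difference equation. Let $K$ be the largest integer with $K\delta(t_0)<\pi$, so that $K\delta<\pi$ and $(K+1)\delta>\alpha$ near $t_0$. For $\RE\xi>0$ define
\[
 b(\xi)=e^{i\alpha\xi^2+(\alpha+\pi/2)\xi}\Bigl(\frac H2\Bigr)^{i\xi}\Gamma(-i\xi)\exp\Biggl(\sum_{k=1}^K\frac{e^{-2k\delta\xi}}{k(1-e^{-2ik\delta})}\Biggr).
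\]
Let $\xi=\sigma+i\tau$ with $\sigma\geq1$ and $\tau$ bounded. The functional equation of $\Gamma$ and the series for $\log(1-e^{-2\delta\xi})$ give
\begin{equation}\label{rec}
 Hb(\xi+i)=2\xi\bigl(e^{-2\alpha_+\xi}-e^{-2\alpha_-\xi}\bigr)b(\xi)\bigl(1+O(e^{-2\alpha\sigma})\bigr).
\end{equation}
Since $H>0$, Stirling's formula gives
\begin{equation}\label{stir}
 |b(\xi)|\asymp\sigma^{\tau-1/2}e^{\alpha\sigma(1-2\tau)} .
\end{equation}
For a large constant $B$ consider the entire function
\[
 \Psi(w)=\int_{1-iB}^{\infty+iB}e^{i\xi w}b(\xi)\,d\xi .
\]
The path lies in $\sigma\geq1$ and ends along the line $\tau=B$.

Let $w=\log r+i\vartheta$ with $r$ small and $|\vartheta|\leq6\pi$, and put $N=|\log r|/(2\alpha)$. By \eqref{stir} the integrand has size $\sigma^{\tau-1/2}e^{2\alpha\tau(N-\sigma)+(\alpha-\vartheta)\sigma}$. Follow $\tau=-B$ up to $\sigma=N$, then go vertically, and then follow $\tau=B$. For large $B$ the exponent is maximal on the vertical piece. Derivatives in $w$ and $t$ only produce powers of $\xi$. Thus
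\begin{equation}\label{size}
 \Psi(w)=\cO\bigl(r^{\vartheta/(2\alpha)-1/2}\bigr).
\end{equation}
Let $T_\pm$ be the shift $w\mapsto w+2i\alpha_\pm$. Up to an endpoint term $\cO(r^B)$, the function $e^w\Psi(w)$ is given by the same integral with $b(\xi+i)$ in place of $b(\xi)$. So \eqref{rec} and the same choice of path give
\begin{equation}\label{diff}
 2i(T_+-T_-)\Psi'(w)+He^w\Psi(w)=\cO\bigl(r^{\vartheta/(2\alpha)+3/2}\bigr).
\end{equation}

\smallskip\noindent
\emph{Step 2.} We construct a family of singular functions. Let $\eps$ range over a thin complex neighbourhood of $[0,2\pi]$, and put $a=\RE\eps/(2\alpha)-1/2$. With $w=\log r+i\theta$ define
\[
 \Psi_\eps=\Psi(\cdot+i\eps),\qquad \Theta_\pm=(1-T_\mp)\Psi_\eps,\qquad u_\pm=\Theta_\pm(w)-(T_\pm\Theta_\pm)(\bar w).
\]
Then $\Delta_\perp u_\pm=0$, $u_\pm=0$ for $\theta=\alpha_\pm$, and $u_\pm=\cO(r^a)$ for $0\leq\theta\leq\alpha_\pm$. For $\theta=0$, \eqref{size} and \eqref{diff} give
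\begin{align*}
 u_+=u_-&=(1-T_+)(1-T_-)\Psi_\eps=\Psi_\eps+\cO(r^{a+1}),\\
 \partial_\theta(u_+-u_-)&=2i(T_+-T_-)\Psi_\eps'=-Hre^{i\eps}\Psi_\eps+\cO(r^{a+2}).
\end{align*}
Let $u$ be the function with the two parts $u_\pm$, and let $f=\chi_0(r)\chi_1(t)\mu u$. Here $\chi_0$ is a cutoff equal to $1$ on a small interval $[0,r_1]$, and $\chi_1\not\equiv0$ is smooth and supported near $t_0$. By Lemma~\ref{normal}, $\Delta f_\pm=\cO(r^a)$ and
\[
 \partial_\nu f_++\partial_\nu f_-=(1-e^{i\eps})Hf+h_\eps\quad\text{on }\cC,\qquad h_\eps=\cO(r^{a+1}).
\]
Subtract from $f_+$ the function $\beta^{-1}x\,\zeta(\theta)h_\eps(r,t)=\cO(r^{a+2})$, where $\zeta=1$ near $0$ and $\zeta=0$ near $\alpha$. The result $f_\eps$ is continuous across $\cC$, vanishes on $\partial\Omega\setminus E$, and satisfies
\[
 f_\eps,\ \cA f_\eps=\cO(r^a),\qquad \partial_\nu f_{\eps+}+\partial_\nu f_{\eps-}=(1-e^{i\eps})Hf_\eps\quad\text{on }\cC .
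\]
Here $\cA$ is applied separately on $\Omega_\pm$. Since $a>-1$, both $f_\eps$ and $\cA f_\eps$ are holomorphic in $\eps$ with values in $L^2(\Omega)$. For $\RE\eps>0$ the trace of $f_\eps$ is holomorphic with values in $L^2(\cC)$.

\smallskip\noindent
\emph{Step 3.} We show that
\begin{equation}\label{planch}
 \|f_\eps\|^2_{L^2(\cC)}\asymp1/\eps\qquad\text{as }\eps\downarrow0 .
\end{equation}
In $\Psi(\log r+i\eps)$ deform the path into the segment from $1-iB$ to $1+i/2$ and the ray $\tau=1/2$. The segment contributes $O(r^{-1/2}/|\log r|)$, which is square integrable near $r=0$. By Plancherel's theorem and \eqref{stir}, the contribution $I_\eps(r)$ of the ray satisfies
\[
 \int_0^\infty|I_\eps(r)|^2\,dr=2\pi\int_1^\infty e^{-2\eps\sigma}|b(\sigma+i/2)|^2\,d\sigma\asymp1/\eps .
\]
Moving the ray up to $\tau=B$ gives $|I_\eps(r)|\lesssim r^{-B}+\int_{1/2}^Br^{-\tau}d\tau$. So $I_\eps$ is bounded in $L^2(r_1,\infty)$ uniformly in $\eps$. On $\cC$ we have $f_\eps=\chi_0\chi_1\Psi_\eps+\cO(r^{1/2})$, and \eqref{planch} follows.

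\smallskip\noindent
\emph{Step 4.} If $\RE\eps>3\pi/2$, then $a>1$, so $f_\eps\in H^1_0(\Omega)$ and $f_{\eps\pm}\in H^2(\Omega_\pm)$. For such $\eps,\eps'$ and for $g\in\dom A_1$, Green's formula gives
\begin{align*}
 (\cA f_\eps,g)-(f_\eps,A_1g)&=(1-e^{i\eps})\int_\cC Hf_\eps\bar g,\\
 (\cA f_\eps,f_{\eps'})-(f_\eps,\cA f_{\eps'})&=\bigl(\overline{e^{i\eps'}}-e^{i\eps}\bigr)\int_\cC Hf_\eps\bar f_{\eps'} .
\end{align*}
By analytic continuation both identities hold for all $\eps,\eps'\in(0,2\pi]$. Let $\eps=\eps'\downarrow0$. By \eqref{planch} the first right hand side is $O(\eps^{1/2})$, so $f_0\in\dom A_1^*$ and $A_1^*f_0=\cA f_0$. The second identity and \eqref{planch} give
\[
 \IM(A_1^*f_0,f_0)=-\lim_{\eps\downarrow0}\ \sin\eps\int_\cC H|f_\eps|^2<0 .
\]
As $A_1^*\subset A$, the operator $A$ is not symmetric. Since $\dim E\geq1$, we can choose infinitely many $\chi_1$ with disjoint supports. Hence $\IM(A_1^*f,f)$ is negative definite on a subspace of infinite dimension, and one deficiency index is infinite. The two indices are equal because $A_1$ commutes with complex conjugation.
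\end{proof}

\begin{corollary}
For connected $M$ the following are equivalent.
\begin{itemize}
\item[(i)] $A$ is selfadjoint for every $\Omega$ satisfying the standing assumption.
\item[(ii)] $A_1$ is essentially selfadjoint for every such $\Omega$ which is a ball.
\item[(iii)] $n=2$, or $M$ lies in a hyperplane.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{main} shows that (iii) implies (i), and Lemma~\ref{incl} shows that (i) implies (ii). If (iii) fails, then $n\geq3$ and $\mathrm{II}\neq0$ at some $t_0\in M$. There is a unit tangent vector $\mathbf m$ with $H:=\operatorname{tr}\mathrm{II}-\mathrm{II}(\mathbf m,\mathbf m)\neq0$. Otherwise $\mathrm{II}=(\operatorname{tr}\mathrm{II})I$, which for $n\geq3$ forces $\mathrm{II}=0$. Let $\Omega$ be the ball of radius $R$ with centre $t_0+R(\mathbf m-\nu H/|H|)/\sqrt2$. For small $R$ its boundary is transversal to $M$, and $(\alpha_--\alpha_+)H=\pi|H|/2$ at $t_0$. So (ii) fails by Theorem~\ref{fail}.
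\end{proof}

\section{Spectral properties of the selfadjoint operator $A$}\label{Sec.spec}

For a flat interface the essential spectrum detects the contact angle.

\begin{proposition}\label{spec}
Let $M$ be a hyperplane and $E\neq\emptyset$.
\begin{itemize}
\item[(i)] If $\alpha_\pm<\pi/2$ at some point of $E$, then $\pm[0,\infty)\subset\sigma_{\rm ess}(A)$.
\item[(ii)] If $\alpha_\pm<\pi/2$ on all of $E$, then $\sigma_{\rm ess}(A)=\pm[0,\infty)$.
\end{itemize}
In particular, $\sigma(A)=\R$ if $\alpha_+-\pi/2$ takes both signs.
\end{proposition}

\begin{proof}
We treat the upper sign. A tilde denotes the Euclidean reflection in $M$, and functions are extended by zero.

\smallskip\noindent
\emph{Step 1.} Let $\chi=\tilde\chi$ be real and smooth, with $\Omega_+\cap\supp\chi\subset\tilde\Omega_-$. For $g\in\dom A_1$ the function $\varphi=\chi(g_+-\tilde g_-)$ lies in $H^1_0(\tilde\Omega_-)$. Computing $\int\sgn|\nabla(\chi g)|^2$ in two ways gives
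\begin{multline}\label{ims}
 \RE(Ag,\chi^2g)+\int_\Omega\sgn|\nabla\chi|^2|g|^2\\
 =\|\nabla\varphi\|^2+2\RE\int_{\tilde\Omega_-}\bigl(\tilde g_-(2\nabla\chi\cdot\nabla\bar\varphi+\bar\varphi\Delta\chi)-\chi\bar\varphi\Delta\tilde g_-\bigr).
\end{multline}
Together with Hardy's inequality in a half-space this yields
\begin{equation}\label{apriori}
 \|\varphi/\operatorname{dist}(\cdot,M)\|+\|\nabla\varphi\|\lesssim\|g\|+\|Ag\| .
\end{equation}

\smallskip\noindent
\emph{Step 2.} We prove (i). Let $\lambda>0$ and let $\alpha=\alpha_+<\pi/2$ near $t_0$. We use the coordinates of Lemma~\ref{normal}. Near $t_0$ the set $\tilde\Omega_-$ contains the wedge $0<\theta\leq\pi/2$, so \eqref{apriori} holds with $\chi=1$ near $t_0$. For $0<\gamma<1$ and large $N$ define $r_N(t)$ by $\lambda r_N^2=2N^2e^{-2\alpha N}$. Put $w=\log(Z/r_N)=s+i\theta$ and
\begin{align*}
 \Psi(w)&=\exp\Bigl(iNw-\Bigl(\gamma+\frac i{2\alpha}\Bigr)(w-i\alpha)^2\Bigr),\\
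 \Xi(w)&=\Psi(w+2i\alpha)=e^{-2\alpha N+(2-4i\alpha\gamma)w}\,\Psi(w).
\end{align*}
Then
\begin{equation}\label{gauss}
 |\Psi(w)|\asymp e^{-N\theta-\gamma s^2+s(\theta/\alpha-1)} .
\end{equation}
Choose cutoffs $\zeta_\pm(\theta)$ as follows: $\zeta_+=1$ near $0$ and $\zeta_+=0$ near $\alpha$; $\zeta_-=1$ for $\theta\leq\alpha+c$, with some $c>0$, and $\zeta_-=0$ for $\theta\geq\pi/2$. Let $k_N=N^{1/2}r_N^{-1}\chi_0(r)\chi_1(t)\mu$, with $\chi_0,\chi_1$ as in the proof of Theorem~\ref{fail}. Define $f$ by
\[
 f_+=k_N\bigl[\Psi(w)-\Xi(\bar w)+\zeta_+\bigl(\Xi(w)-2i\theta\,\Xi'(w)\bigr)\bigr],\qquad \tilde f_-=k_N\zeta_-\Psi(w).
\]
These two functions have the same Cauchy data on $\cC$, vanish to infinite order at $E$, and satisfy the Dirichlet condition. So $f\in\dom A_1$. By \eqref{gauss}, $\|f\|^2\asymp\gamma^{-1/2}$ once $N$ is large.

Let $R=(A-\lambda)f$, and let $N\to\infty$ with $\gamma$ fixed. The operator $L_2$ in \eqref{lap} only produces powers of $N$ and $s$. Derivatives of $\chi_0$ are supported where $s\gtrsim N$ and are negligible. Since $\Delta_\perp\Psi=0$, we find
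\[
 \|r\tilde R_-\|\lesssim N^C\max_t\bigl(r_N+r_N^{-1}e^{-N(\alpha+c)}\bigr)\longrightarrow0 .
\]
On $\Omega_+$ we have $R_++\tilde R_-=-\Delta(f_+-\tilde f_-)-\lambda(f_++\tilde f_-)$. Here $\Delta_\perp\Xi(\bar w)=0$ and
\[
 -\Delta_\perp(\Xi-2i\theta\,\Xi')=-4r^{-2}\,\Xi''=2\lambda e^{2i\theta-4i\alpha\gamma w}\,\Psi\cdot\Bigl(1+O\Bigl(\frac{1+s^2}N\Bigr)\Bigr).
\]
The function $f_+-\tilde f_-$ itself is exponentially small in $L^2$, and so are the terms coming from $L_2$ and from derivatives of $\zeta_+$. By \eqref{gauss} the mass concentrates at $\theta=0$ and $r=0$, where $\kappa=1$. Hence
\[
 \limsup_{N\to\infty}\|R_++\tilde R_-\|^2_{L^2(\Omega_+)}\leq C\int_\R\gamma^2s^2e^{-2\gamma s^2}ds\leq C\gamma^{1/2},
\]
with $C$ independent of $\gamma$. For $g\in\dom A_1$ and $\varphi$ as in Step~1,
\[
 (R,g)=\int_{\Omega_+}(R_++\tilde R_-)\bar g_+-\int_{\tilde\Omega_-}\tilde R_-\bar\varphi .
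\]
So for large $N$, \eqref{apriori} gives $|(f,(A-\lambda)g)|\leq C\gamma^{1/2}\|f\|(\|g\|+\|Ag\|)$. By Theorem~\ref{main} this extends to all $g\in\dom A$. If $\lambda\notin\sigma(A)$, the choice $g=(A-\lambda)^{-1}f$ gives a contradiction for small $\gamma$. Thus $[0,\infty)\subset\sigma(A)$, which proves (i).

\smallskip\noindent
\emph{Step 3.} Under the assumption of (ii) we can take $\chi=1$ near $M$ in Step~1. Let $\lambda\in\sigma_{\rm ess}(A)$. Choose normalized $g_k\in\dom A_1$ with $g_k\rightharpoonup0$ and $(A-\lambda)g_k\to0$. By the Caccioppoli inequality and Rellich's theorem, $g_k\to0$ in $L^2$ away from $M$. By \eqref{apriori} the corresponding $\varphi_k$ are bounded in $H^1_0$, and so tend to $0$ in $L^2$. Now \eqref{ims} gives $\lambda=\lim\|\nabla\varphi_k\|^2\geq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} J.~Behrndt and D.~Krej\v{c}i\v{r}\'ik, \emph{An indefinite Laplacian on a rectangle}, J. Anal. Math. \textbf{134} (2018), 501--522; arXiv:1407.7802.

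\bibitem{BCC12} A.-S.~Bonnet-Ben Dhia, L.~Chesnel and P.~Ciarlet, Jr., \emph{T-coercivity for scalar interface problems between dielectrics and metamaterials}, ESAIM Math. Model. Numer. Anal. \textbf{46} (2012), 1363--1387.

\bibitem{BCC13} A.-S.~Bonnet-Ben Dhia, L.~Chesnel and X.~Claeys, \emph{Radiation condition for a non-smooth interface between a dielectric and a metamaterial}, Math. Models Methods Appl. Sci. \textbf{23} (2013), 1629--1662.

\bibitem{BDR} A.-S.~Bonnet-Ben Dhia, M.~Dauge and K.~Ramdani, \emph{Analyse spectrale et singularit\'es d'un probl\`eme de transmission non coercif}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 717--720.

\bibitem{CPP} C.~Cacciapuoti, K.~Pankrashkin and A.~Posilicano, \emph{Self-adjoint indefinite Laplacians}, J. Anal. Math. \textbf{139} (2019), 155--177; arXiv:1611.00696.

\bibitem{F} T.~Faikl, \emph{Spectral analysis of metamaterials in curved manifolds}, arXiv:2412.10108.

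\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem{N} H.-M.~Nguyen, \emph{Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients}, J. Math. Pures Appl. \textbf{106} (2016), 342--374; arXiv:1507.01730.

\bibitem{O} P.~Ola, \emph{Remarks on a transmission problem}, J. Math. Anal. Appl. \textbf{196} (1995), 639--658.

\bibitem{P19} K.~Pankrashkin, \emph{On self-adjoint realizations of sign-indefinite Laplacians}, Rev. Roumaine Math. Pures Appl. \textbf{64} (2019), 345--372; hal-01960406.

\bibitem{P26} K.~Pankrashkin, \emph{A self-adjoint indefinite Laplacian with a large essential spectrum}, arXiv:2611.36111.

\bibitem{S} S.~Schmitz, \emph{Representation theorems for indefinite quadratic forms and applications}, PhD thesis, Universit\"at Mainz, 2014.

\end{thebibliography}

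\end{document}
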